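# The exact minimax rate for a common mean with unknown variances

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study the estimation of $\theta$ from independent observations $X_i\sim N(\theta,\sigma_i^2)$, $1\le i\le n$, when the variances are unknown and at least $m$ of them are at most one. The minimax error in this subset-of-signals model was known only up to powers of $\log n$. We determine it up to constants for all $2\le m\le n$. It is $n^{m/(2m-2)}/m$ for $m\le\log n$, it is $(\sqrt n/m^2)\log(e\sqrt n/m^2)$ for $\log n\le m\le n^{1/4}$, and it is $(n/m^4)^{1/6}$ for $m\ge n^{1/4}$. In particular, the known lower bound is not sharp in the middle range. One estimator attains all these rates without knowing $m$ or the scale of the accurate observations. We also obtain the optimal dependence on the confidence level.

## 1. Introduction

Suppose that $n$ independent measurements of a quantity $\theta\in\mathbb R$ are available, with unequal and unknown precisions:
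$$X_i\sim N(\theta,\sigma_i^2),\qquad \#\{i:\sigma_i\le1\}\ge m.\tag{1.1}$$
The accurate observations are called *signals*. We are not told which they are, and the other variances are arbitrary. Each variance is seen through a single observation, so the optimal weights cannot be estimated.

Chierichetti et al. (2014) combined the sample median with a search for close observations. For $m\le\log n$, their error is $n^{m/(2m-2)}$ up to logarithmic factors. Pensia, Jog and Loh (2022) and Devroye et al. (2023) developed related procedures based on modal intervals. Liang and Yuan (2020) introduced the formulation (1.1). They proved the lower bound $\sqrt n/m^2$ for $\log n\lesssim m\lesssim n^{1/4}$, and the lower bound $(n/m^4)^{1/6}$ for $n^{1/4}\lesssim m\lesssim n^{1-\epsilon}$. Compton and Valiant (2024) matched both up to powers of $\log n$.

Later work has widened the scope of these results. Diakonikolas et al. (2025) treat high dimensions, and Compton and Schramm (2026) treat regression. Han, Shetty and Shkrob (2026) bound the error of an empirical Bayes estimator by a Hellinger modulus, which recovers the rates above up to logarithmic factors. Compton and Valiant (2025) study when two-point lower bounds are nearly attainable in general location models. Wang and Gao (2026) attain them with no logarithmic loss for symmetric unimodal densities with monotone hazard rate, but the scale mixtures arising from (1.1) need not have this property. To our knowledge, it has remained open which logarithmic factors belong to the minimax rate in (1.1).

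This paper answers that question. Let $r^*(n,m,\delta)$ be the smallest error that can be guaranteed with probability $1-\delta$ under (1.1). For every fixed $\delta\le1/10$ we prove
$$r^*(n,m,\delta)\asymp\begin{cases}\dfrac{n^{m/(2m-2)}}{m},&2\le m\le\log n,\\[2mm]\dfrac{\sqrt n}{m^2}\log\dfrac{e\sqrt n}{m^2},&\log n\le m\le n^{1/4},\\[2mm]\Big(\dfrac n{m^4}\Big)^{1/6},&n^{1/4}\le m\le n.\end{cases}\tag{1.2}$$
Thus no logarithm is needed in the last range, while the bound of Liang and Yuan misses one in the middle range. We also find the order of $r^*$ jointly in $(n,m,\delta)$ when $\log(1/\delta)\lesssim\min(m,\sqrt n)$. Our estimator uses only the data and $\delta$, and its guarantee holds for all symmetric unimodal errors with sub-Gaussian signals.

The strategy has parallels in the work of Carpentier and Kim (2015) on the tail index. Their estimates compare empirical probabilities of events on a geometric range of scales. They control these probabilities simultaneously by Bernstein's inequality, and choose among the scales by the method of Lepski (1990). Their lower bound uses many perturbations in place of two, and the logarithm of their number enters the rate.

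We also use counts on many scales, with windows around a candidate location in place of tail events. In our lower bound, the perturbations are the possible positions of the cluster of signals, and their number produces the logarithm in (1.2). In the upper bound, a union bound over scales would produce the same $\log\log n$ as in their theorem. There that factor is necessary, and here we show that it can be removed.

## 2. Definitions of the model classes

**Definition 2.1.** For $\theta\in\mathbb R$, let $\mathcal U(\theta)$ be the class of laws of independent variables $X_1,\dots,X_n$ such that each $X_i-\theta$ has an even density $f_i$ that is nonincreasing on $(0,\infty)$. The *scale* of $X_i$ is
$$\sigma_i=\inf\big\{s>0:\ \mathbb E\exp\big((X_i-\theta)^2/(4s^2)\big)\le\sqrt2\big\}\in(0,\infty].$$
The ordered scales are $\sigma_{(1)}\le\dots\le\sigma_{(n)}$.

For a Gaussian variable, $\sigma_i$ is the standard deviation. The upper bound is proved on $\mathcal U(\theta)$, and the lower bound on the following smaller class.

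**Definition 2.2.** Let $\mathcal G(n,m)$ be the class of laws (1.1), with $\theta\in\mathbb R$ arbitrary. Define $r^*(n,m,\delta)$ as the infimum of all $r$ for which some estimator $\tilde\theta$, possibly randomized, satisfies
$$\sup_{\mathbb P\in\mathcal G(n,m)}\mathbb P(|\tilde\theta-\theta|>r)\le\delta.$$

Throughout, $2\le m\le n$ and $0<\delta\le1/10$. We write
$$u=\log(1/\delta),\qquad k=\sqrt{nu},\qquad q=k/m^2.$$
Note that $u>2$ and $k>2$. Our results are expressed through the rate
$$R(n,m,\delta)=(qu)^{1/3}+qu+\frac km\Big\{(1+q)^{1/(m-1)}-1\Big\}.\tag{2.1}$$
Since $e^x-1\ge x$, we have
$$R(n,m,\delta)\ge qL,\qquad\text{where }L=u+\log(1+q).\tag{2.2}$$
The letter $C$ denotes absolute constants that may change from line to line. Constants $C_\kappa$ and $c_\kappa$ depend only on a parameter $\kappa\ge1$.

## 3. Main results

### 3.1. The estimate

Assign each observation to one of two groups, $A$ and $B$, by independent fair coins. For an interval $W$, let $N_A(W)$ and $N_B(W)$ be the numbers of observations of each group in $W$. Both have expectation
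$$\Lambda(W)=\frac12\sum_{i=1}^n\mathbb P(X_i\in W).$$
The thresholds of our procedure come from the following inequality.

**Lemma 3.1 (Deviation of window counts).** *Let $N$ be $N_A$ or $N_B$, let $M\ge2$ and $x\ge1$, and let $\mathcal I$ be a fixed interval with $\Lambda(\mathcal I)\le M$. With probability at least $1-e^{-x}$, for all intervals $W\subset\mathcal I$ and all $v>0$ with $\Lambda(W)\le v\le M$,*
$$|N(W)-\Lambda(W)|\le C\Big(\sqrt{v\big(x+\log(M/v)\big)}+x+\log M\Big).$$

We start from the median interval
$$I_0=\Big\{a:\ \Big|\sum_{i\in A}\operatorname{sign}(X_i-a)\Big|\le3k\Big\}$$
and build three confidence sets. The absolute constants $c_1,c_2,c_3$ below are fixed in the proof.

**Tight clusters.** Let $D_j(b)^2$ be the average of the $j$ smallest values among $(X_1-b)^2,\dots,(X_n-b)^2$. Put
$$\rho_j=2\sqrt j+c_1\frac kj\Big(\frac k{j\delta}\Big)^{1/(j-1)},$$
$$\mathcal C_1=\big\{a:\ |a-b|\le\rho_jD_j(b)\text{ for all }b\in I_0\text{ and }2\le j\le n\big\}.$$

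**Comparison of windows.** For $a,b\in I_0$, say that $b$ *beats* $a$ if, for some $s>0$ with $y=|a-b|/s\ge4$,
$$N_A([b-s,b+s])-N_A([a-s,a+s])>\tau(y):=c_2\Big(\sqrt{\frac{k(u+\log y)}y}+u+\log k\Big).$$
Let $\mathcal C_2$ be the set of points of $I_0$ that are not beaten.

**Local balance.** Let $I_1=[z-h,z+h]$ be the closed convex hull of $\mathcal C_2$. For $w$ in the geometric grid $\{h,2h,4h,\dots\}$, define
$$T^A_w(a)=2N_A([a-w,a+w])-N_A([a-2w,a+2w]),$$
$$t(w)=\inf_{a\in I_1}T^A_w(a),\qquad V(w)=k+N_A([z-3w,z+3w]).$$
Put $\Gamma(v)=\sqrt{uv}\,(v/k)^{1/4}$, and call $w$ *reliable* if $t(w)\ge c_3\Gamma(V(w))$. Let $\hat w$ be the smallest minimizer of $w\sqrt{V(w)}/t(w)$ among the reliable scales. With
$$\psi_w(x)=\operatorname{sign}(x)\big(\min(|x|,2w-|x|)\big)_+,\qquad U(a)=\sum_{i\in B}\psi_{\hat w}(X_i-a),$$
set
$$\mathcal C_3=\Big\{a:\ |U(a)|\le\hat w\sqrt{6u\,N_B([a-2\hat w,a+2\hat w])}\Big\}.$$
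If $I_1$ is empty, unbounded or a single point, or if no scale is reliable, set $\mathcal C_3=\mathbb R$.

The estimate $\hat\theta$ is the midpoint of the convex hull of $\mathcal C_1\cap\mathcal C_2\cap\mathcal C_3$. If this intersection is empty or unbounded, we put $\hat\theta=X_1$. The construction is equivariant under translations and dilations.

### 3.2. Rates of convergence

**Theorem 3.2 (Rate with unknown $m$ and unknown scale).** *There are absolute constants $c_1,c_2,c_3$ such that the following holds. Let $\kappa\ge1$ and $u\le\kappa\sqrt n$. For every $\theta$ and every law in $\mathcal U(\theta)$, with probability at least $1-\delta$,*
$$|\hat\theta-\theta|\le C_\kappa\min_{\max(2,u/\kappa)\le m\le n}\sigma_{(m)}R(n,m,\delta).$$

The estimator does not depend on $\kappa$. Two choices of $\delta$ are of particular interest.

**Corollary 3.3.** *Assume (1.1).*

*(i) For fixed $\delta$, the rate $R(n,m,\delta)$ has the order given on the right of (1.2), with constants depending only on $\delta$. The estimator $\hat\theta$ attains this order for all $2\le m\le n$.*

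*(ii) For $\delta=1/n$, $n\ge10$ and $m\ge\log n$, the estimator attains*
$$R(n,m,1/n)\asymp\Big(\frac{n\log^3n}{m^4}\Big)^{1/6}+\frac{\sqrt n\,\log^{3/2}n}{m^2}.$$

None of these rates can be improved, even by an estimator that knows $m$ and the bound on the signal variances.

**Theorem 3.4 (Lower bound).** *Let $\kappa\ge1$ and $u\le\kappa\min(m,\sqrt n)$. Every estimator $\tilde\theta$ satisfies*
$$\sup_{\mathbb P\in\mathcal G(n,m)}\mathbb P\big(|\tilde\theta-\theta|\ge c_\kappa R(n,m,\delta)\big)>\delta.$$

The two theorems give $r^*(n,m,\delta)\asymp R(n,m,\delta)$ in this range. For fixed $\delta$, we may take $\kappa=u$, and (1.2) follows.

### 3.3. Additional remarks on the estimate

The three confidence sets correspond to the three lines of (1.2). The interval $I_0$ holds $O(k)$ observations, so either it is short or the observations in it are sparse. In the second case the signals stand out. They appear as an unusually tight cluster when $m$ is small, and as an unusually full window when $m$ is moderate. When $m$ is large, they can be located within their own window.

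The scale $\hat w$ is selected with group $A$, and the balance is tested with group $B$. Only one test of symmetry is therefore performed, and no union bound over scales enters the radius of $\mathcal C_3$. This is why there is no $\log\log n$ factor.

Several ingredients are borrowed. Combining the median interval with clusters or modal windows goes back to Chierichetti et al. (2014), Pensia et al. (2022) and Devroye et al. (2023). Balance tests are the main tool of Compton and Valiant (2024). Intersecting confidence sets is the form of Lepski's method used by Goldenshluger and Nemirovski (1997). Scale-dependent penalties such as the one in Lemma 3.1 are familiar from Dümbgen and Walther (2008), and sample splitting for adaptation from Bickel (1982).

For observations $N(\theta,\Sigma_i)$ in a fixed dimension $d$, with $\Sigma_i\preceq I$ for the signals, (1.2) remains valid with constants depending on $d$. For the upper bound, apply $\hat\theta$ to each coordinate at level $\delta/d$. For the lower bound, embed the univariate problem in one coordinate. We do not address growing dimension, the best constants, or optimality for each individual list of variances.

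## 4. Technical proofs

We use Bernstein's inequality in the following form (Boucheron, Lugosi and Massart (2013), Chapter 2). If $S$ is a sum of independent Bernoulli variables and $t>0$, then
$$\mathbb P\big(|S-\mathbb ES|>\sqrt{2t\,\mathbb ES}+t\big)\le2e^{-t}.\tag{4.1}$$

### Proof of Lemma 3.1

For $j\ge0$, cut $\mathcal I$ into $2^j$ consecutive cells of mass $v_j=2^{-j}\Lambda(\mathcal I)$, with the partitions nested in $j$. Put $x_j=x+2j+2$. By (4.1), outside an event of probability $\sum_j2^{j+1}e^{-x_j}\le e^{-x}$, every cell $Q$ of every level $j$ satisfies
$$|N(Q)-\Lambda(Q)|\le\sqrt{2v_jx_j}+x_j.$$

Let $J$ be the largest $j$ with $v_j\ge x+\log M$, and let $J=0$ if there is none. Then $2^J\le M$, so $x_j\le C(x+\log M)$ for $j\le J$. A cell of level $J$ has mass and count at most $C(x+\log M)$. This proves the lemma when $J=0$.

Suppose that $J\ge1$. For $j\le J$ we have $x_j\le Cv_j$, so a cell of level $j$ has deviation at most $C\sqrt{g(v_j)}$, where $g(v)=v(x+\log(M/v))$. The interval $W$ is a disjoint union of at most two cells from each level $j\le J$ with $v_j\le v$, and of at most two pieces of cells of level $J$. The function $g$ is nondecreasing on $(0,M]$, and $g(2^{-i}v)\le2^{-i}(1+i)g(v)$. Summing over the levels gives the result. ∎

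### Proof of Theorem 3.2

Fix an $m$ attaining the minimum, and write $R=R(n,m,\delta)$. We may suppose that $\sigma_{(m)}<\infty$. By equivariance, we take $\theta=0$ and $\sigma_{(m)}=1$. Call signals the $m$ observations with the smallest scales. By Markov's inequality, each signal satisfies
$$\mathbb P(|X_i|>4)\le\sqrt2e^{-4}<1/30.\tag{4.2}$$
The measure $\Lambda$ has density $\lambda=\frac12\sum_if_i$, which is even and nonincreasing on $(0,\infty)$.

We show that, with probability at least $1-\delta$, the set $\mathcal C_1\cap\mathcal C_2\cap\mathcal C_3$ contains $0$ and lies in $[-C_\kappa R,C_\kappa R]$. Each step works on the events introduced before it. Their probabilities are added up in Step 7.

**Step 1: The median interval.**

Choose $H$ with $\Lambda([0,H])=3k$ if $3k<n/4$, and put $H=\infty$ otherwise. The monotonicity of $\lambda$ gives
$$\lambda(x)\le\frac{3k}{|x|}\quad(0<|x|\le H),\qquad\Lambda([-y,y])\le6k\max(1,y/H)\quad(y>0).\tag{4.3}$$

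The function $G(a)=\sum_{i\in A}\operatorname{sign}(X_i-a)$ is nonincreasing. For fixed $a$, it is a sum of $n$ independent variables in $[-1,1]$. Its mean is $0$ at $a=0$, and $\mp6k$ at $a=\pm H$ when $H$ is finite. By Hoeffding's inequality at these points, with probability at least $1-4\delta^{9/2}$,
$$0\in I_0\subset[-H,H].\tag{4.4}$$

**Step 2: The set $\mathcal C_1$ contains $0$.**

Suppose that $|b|>\rho_jD_j(b)$ for some $j\ge2$ and $|b|\le H$. Then there is a set $S$ of $j$ indices with
$$\sum_{i\in S}(X_i-b)^2<jb^2/\rho_j^2.$$
Since $\rho_j\ge2\sqrt j$, these observations and their mean lie within $|b|/2$ of $b$. Hence $(X_i)_{i\in S}$ belongs to the set $\Omega\subset\mathbb R^j$ of vectors $x$ whose mean $\bar x$ satisfies
$$|\bar x|<3H/2,\qquad\min_l|x_l|\ge|\bar x|/3,\qquad\sum_l(x_l-\bar x)^2\le4j\bar x^2/\rho_j^2.$$

The set $\Omega$ is invariant under permutations. So the expected number of such sets $S$ is at most $\frac1{j!}\int_\Omega\prod_l2\lambda(x_l)\,dx$. We integrate first over the hyperplane with given mean. The Jacobian is $\sqrt j$, and the unit ball in dimension $j-1$ has volume at most $(4\pi e/j)^{(j-1)/2}$. The expected number is therefore at most
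$$\frac{\sqrt j}{j!}\int_{|\bar x|<3H/2}2\lambda(\bar x/3)\Big(\frac{C|\bar x|\,\lambda(\bar x/3)}{\rho_j}\Big)^{j-1}d\bar x.$$
By (4.3), we have $|\bar x|\lambda(\bar x/3)\le9k$ on this range, and the integral of $\lambda(\bar x/3)$ is at most $18k$. Using $j!\ge(j/e)^j$, we bound the last display by
$$\frac kj\Big(\frac{Ck}{j\rho_j}\Big)^{j-1}\le\delta\Big(\frac C{c_1}\Big)^{j-1}.$$
Fix $c_1$ so that the sum over $j\ge2$ is at most $\delta/10$. Outside an event of that probability, (4.4) implies $0\in\mathcal C_1$.

**Step 3: The sets $\mathcal C_2$ and $\mathcal C_3$ contain $0$.**

Apply Lemma 3.1 to $N_A$ with $\mathcal I=[-2H,2H]$, $M=12k$ and $x=3u$. Its conclusion holds with probability at least $1-\delta^3$. In particular, for $y\ge4$, every interval $W\subset\mathcal I$ with $\Lambda(W)\le8k/y$ satisfies
$$|N_A(W)-\Lambda(W)|\le\eta(y):=C\Big(\sqrt{\frac{k(u+\log y)}y}+u+\log k\Big).\tag{4.5}$$
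Fix $c_2$ so that $\tau\ge2\eta$.

Let $b\in I_0$ and $y=|b|/s\ge4$, and write $W_b=[b-s,b+s]$. By (4.3),
$$\Lambda(W_b)\le2s\,\lambda(3b/4)\le8k/y.\tag{4.6}$$
By unimodality, $W_0=[-s,s]$ contains an interval $W'$ with $\Lambda(W')=\Lambda(W_b)$. Hence
$$N_A(W_b)-N_A(W_0)\le N_A(W_b)-N_A(W')\le2\eta(y)\le\tau(y).$$
So $0$ is not beaten, and $0\in\mathcal C_2$.

Next, condition on the coins, on the observations of group $A$, and on $|X_i|$ for $i\in B$. This fixes $\hat w$, while the signs in group $B$ remain independent and uniform. Moreover,
$$\sum_{i\in B}\psi_{\hat w}(X_i)^2\le\hat w^2N_B([-2\hat w,2\hat w]).$$
Hoeffding's inequality gives $\mathbb P(0\notin\mathcal C_3)\le2\delta^3$.

**Step 4: The case of few signals.**

Let $C_0$ be a large absolute constant, fixed in Steps 5 and 6. Suppose here that $m\le C_0(u+\log k)$.

The sum of the squares of the signals exceeds $4(m+2u)$ with probability at most $2^{m/2}e^{-m-2u}\le\delta^2$. Outside this event, $D_m(0)\le C_\kappa$. Since $0\in I_0$, every $a\in\mathcal C_1$ satisfies $|a|\le C_\kappa\rho_m$. It remains to show that $\rho_m\le C_\kappa R$.

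The assumption $u\le\kappa\sqrt n$ gives $u^{3/2}\le\kappa k$. Hence $m^{3/2}\le C_\kappa k$, that is, $\sqrt m\le C_\kappa k/m$. We also have $\delta^{-1/(m-1)}\le e^{2\kappa}$ and $(k/m)^{1/(m-1)}\le2(1+q)^{1/(m-1)}$. It follows that
$$\rho_m\le C_\kappa\frac km(1+q)^{1/(m-1)}\le C_\kappa\Big(R+\frac km\Big).$$
Finally, $\log k\le\log(1+q)+2\log m$. So $m\le C_0(L+2\log m)$, which implies $m\le CL$. By (2.2), $k/m=qm\le CR$. This settles the case of few signals.

**Step 5: Localization by $\mathcal C_2$.**

From now on, $m>C_0(u+\log k)$. Let $a\in I_0$ with $|a|\ge16$. We compare $a$ with $b=0$ at the scale $s=4$, so that $y=|a|/4$.

Every observation contributes a nonnegative amount to $\Lambda(W_0)-\Lambda(W_a)$. By (4.2), each signal contributes at least $1/4$. Thus $W_0$ contains two disjoint intervals of masses $\Lambda(W_a)$ and $m/4$. We apply (4.5) and (4.6) to $W_a$ and to the first of these intervals. We apply the event of Step 3 with $v=m/4$ to the second. This gives
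$$\begin{aligned}N_A(W_0)-N_A(W_a)-\tau(y)&\ge\frac m4-C\sqrt{\frac{k(u+\log y)}y}-C\sqrt{m(u+\log k)}-C(u+\log k)\\&\ge\frac m8-C\sqrt{\frac{k(u+\log y)}y},\end{aligned}$$
provided that $C_0$ is large. So $0$ beats $a$ whenever $y/(u+\log y)>Cq$.

The function $y/(u+\log y)$ is increasing for $y\ge4$. At $y=K(1+qL)$ with $K\ge4$, we have $u+\log y\le(3+\log K)L$, so its value is at least $Kq/(3+\log K)$. Taking $K$ large, we conclude that
$$\mathcal C_2\subset[-r,r],\qquad r=C(1+qL).\tag{4.7}$$

Let $\varepsilon\in(0,1)$ be a small absolute constant, fixed in Step 6. If $qu>\varepsilon$, then $r\le CR$ by (2.2), which is the required bound.

**Step 6: Refinement by $\mathcal C_3$.**

Suppose now that $qu\le\varepsilon$, and put $R_0=(qu)^{1/3}\le R$. If $H<R_0$ or $h=0$, the set $\mathcal C_2$ already gives the required bound. So assume that $H\ge R_0$ and $h>0$. By (4.7), $I_1\subset[-r_0,r_0]$ for an absolute constant $r_0$ that does not depend on $\varepsilon$.

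*Uniform control of the counts.* For each $j\ge0$, apply Lemma 3.1 to both groups, on the largest symmetric interval of mass at most $2^jk$, with $M=v=2^jk$ and $x=3u+j$. All these conclusions hold with probability at least $1-4\delta^3$.

For $w>0$, put $M_w=k+\Lambda([-4w,4w])$, and use the smallest $j$ with $2^jk\ge M_w$. Since $u\le k\le M_w$, we obtain
$$|N(W)-\Lambda(W)|\le C\sqrt{M_w(u+j)}\le C\,\Gamma(M_w)\tag{4.8}$$
for $N\in\{N_A,N_B\}$ and all intervals $W\subset[-4w,4w]$. Moreover,
$$\Gamma(M_w)/M_w\le(u/n)^{1/4}\le C_0^{-1/4}.$$
For $C_0$ large, the right side of (4.8) is therefore at most $M_w/4$.

Let $w\ge h$. Since $0\in I_1$, we have
$$[-2w,2w]\subset[z-3w,z+3w]\subset[-4w,4w].$$
The mass of the first interval is at least half that of the last. Hence
$$M_w/4\le V(w)\le2M_w,\qquad N_B([z-3w,z+3w])\le8V(w).\tag{4.9}$$
Define $T_w^B$ and $T_w^\Lambda$ like $T_w^A$, with $N_B$ and $\Lambda$ in place of $N_A$. By (4.8) and (4.9), there is an absolute constant $C_*$ such that, for all $a\in I_1$,
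$$\max\big(|T_w^A(a)-T_w^\Lambda(a)|,\ |T_w^B(a)-T_w^\Lambda(a)|\big)\le C_*\Gamma(V(w)).\tag{4.10}$$
Fix $c_3=4C_*$.

*The error at the selected scale.* Suppose that some scale is reliable. Then $\hat w$ exists, because $w\sqrt{V(w)}/t(w)\ge w\sqrt k/n$ for reliable $w$. By (4.10), $T^B_{\hat w}\ge t(\hat w)/2$ on $I_1$.

The function $U$ is continuous and piecewise linear, with $U'=-T^B_{\hat w}$ almost everywhere. Let $a\in\mathcal C_2\cap\mathcal C_3$. Both $a$ and $0$ belong to $I_1\cap\mathcal C_3$, so (4.9) gives
$$|a|\,t(\hat w)/2\le|U(a)-U(0)|\le2\hat w\sqrt{48u\,V(\hat w)}.$$
By the definition of $\hat w$, it follows that
$$|a|\le C\,\frac{w\sqrt{uV(w)}}{t(w)}\qquad\text{for every reliable }w.\tag{4.11}$$

*A good scale.* Put $w_0=2r_0+4$. Since $h\le r_0$, the grid contains some $w\in[w_0,2w_0)$. For $a\in I_1$, we have $|a|\le w/2$ and $[-4,4]\subset[a-w,a+w]$.

Shifting $[a,a+w]$ to the right by $w$ moves no point closer to the origin. The same is true of shifting $[a-w,a]$ to the left by $w$. So every observation contributes a nonnegative amount to $T_w^\Lambda(a)$. By (4.2), each signal contributes at least $1/4$, and therefore $T_w^\Lambda(a)\ge m/4$.

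By (4.3), (4.9) and $H\ge R_0$, we have $V(w)\le Ck/R_0$. Since $m=\sqrt{ku}\,R_0^{-3/2}$,
$$\Gamma(V(w))\le C\sqrt{ku}\,R_0^{-3/4}=CR_0^{3/4}m\le C\varepsilon^{1/4}m.$$
For $\varepsilon$ small, (4.10) shows that $t(w)\ge m/8$ and that $w$ is reliable. Then (4.11) yields
$$|a|\le\frac{C\sqrt{ku/R_0}}m=CR_0\le CR.$$

**Step 7: Conclusion.**

The exceptional events of Steps 1 to 6 have total probability at most
$$4\delta^{9/2}+\delta/10+\delta^3+2\delta^3+\delta^2+4\delta^3<\delta.$$
Outside them, $\mathcal C_1\cap\mathcal C_2\cap\mathcal C_3$ contains $0$ and lies in $[-C_\kappa R,C_\kappa R]$. Hence $|\hat\theta|\le C_\kappa R$. ∎

### Proof of Corollary 3.3

Put $\ell=\log(1+q)$. The last term of (2.1) equals $(k/m)(e^{\ell/(m-1)}-1)$.

(i) Take $\kappa=u$ in Theorem 3.2. We have $k\asymp\sqrt n$ and $q\asymp\sqrt n/m^2$.

If $m\ge\log n$, then $\ell\lesssim m$, so the last term has order $q\ell$. Thus $R\asymp q^{1/3}+q+q\log(1+q)$, which gives the last two lines of (1.2).

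If $m\le\log n$, then $\ell\asymp\log n\gtrsim m$. The last term then dominates, and its order is $(k/m)q^{1/(m-1)}\asymp n^{m/(2m-2)}/m$.

(ii) Take $\kappa=1$. Here $\ell\lesssim u\le m$, so the last term is $O(qu)$. The first two terms of (2.1) give the stated expression. ∎

### Proof of Theorem 3.4

It suffices to bound the error from below by a multiple of $\max\{(qu)^{1/3},qu\}$ and, separately, by a multiple of the last term of (2.1). Write $\varphi_\sigma$ for the $N(0,\sigma^2)$ density and $\varphi=\varphi_1$.

In each construction we find two laws $P$ and $P'$ of the sample with
$$\int\min(dP,dP')\ge\tfrac12\delta^{1/10}.\tag{4.12}$$
By Lemma 5.1, every test between them errs with probability at least $\delta^{1/10}/4$ under one of the two. This exceeds $\delta+\delta^2$, because $\delta\le1/10$.

**Step 1: Two hypotheses.**

This step adapts the two-variance construction of Liang and Yuan (2020), keeping track of $\delta$. Let $C_1$ be a large constant depending on $\kappa$, fixed at the end of the step.

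Suppose first that $n\le C_1m$. Take all variances equal to one, and $\theta\in\{0,\Delta\}$ with $\Delta^2=2u/(5n)$. The squared Hellinger affinity of the two laws is $e^{-n\Delta^2/4}=\delta^{1/10}$, so Lemma 5.1 gives (4.12). This proves the lower bound $\Delta/2$. It is enough, because $qu\le C_1^2(u/n)^{3/2}$ and $u/n\le\kappa$.

Suppose now that $n>C_1m$. Put
$$p=\frac{16(m+u)}n,\qquad\Delta=c\max\{(qu)^{1/3},qu\},\qquad\sigma=K\Delta\sqrt{n/u},$$
where $K\ge1$ and $c\le1$ are chosen below. A direct computation gives $\sigma\ge Kc(n/m)^{2/3}$. So for $C_1$ large in terms of $K$, $c$ and $\kappa$, we have $p\le1/2$, $u\le n$ and $\sigma\ge\max(2,\Delta)$.

Draw the $\sigma_i$ independently, equal to $1$ with probability $p$ and to $\sigma$ otherwise. By Chernoff's bound, there are fewer than $m$ signals with probability at most $e^{-np/8}\le\delta^2$. The observations are i.i.d. with density
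$$g_\theta=p\varphi(\cdot-\theta)+(1-p)\varphi_\sigma(\cdot-\theta).$$

Let $d^2(f,g)=\int(\sqrt f-\sqrt g)^2$ and $\tilde g=p\varphi(\cdot-\Delta)+(1-p)\varphi_\sigma$. By joint convexity, $d^2(\tilde g,g_\Delta)\le\Delta^2/(4\sigma^2)$. Both $g_0$ and $\tilde g$ are at least $\varphi_\sigma/2$, so
$$d^2(g_0,\tilde g)\le2p^2\int\frac{(\varphi(x)-\varphi(x-\Delta))^2}{\varphi_\sigma(x)}\,dx\le Cp^2\sigma\min(1,\Delta^2).$$
For the last inequality, note that $1/\varphi_\sigma(x)\le C\sigma e^{(x-t)^2/4}$ for $0\le t\le\Delta$. This bounds the integral by $C\sigma$. Writing the difference as an integral of $\varphi'(x-t)$ over $t\in[0,\Delta]$ and using Cauchy–Schwarz bounds it by $C\sigma\Delta^2$.

Combining the two estimates, we get
$$n\,d^2(g_0,g_\Delta)\le C_\kappa\Big(\frac u{K^2}+\frac{K\min(\Delta,\Delta^3)}q\Big)\le C_\kappa(K^{-2}+Kc)\,u.$$
Choose $K$ and then $c$ so that this is at most $u/20$, and then fix $C_1$. The squared affinity of the two product laws is
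$$(1-d^2/2)^{2n}\ge e^{-2nd^2}\ge\delta^{1/10},$$
so (4.12) holds. We remove the event of fewer than $m$ signals, at a cost of $\delta^2$. Some law in $\mathcal G(n,m)$ then satisfies $\mathbb P(|\tilde\theta-\theta|\ge\Delta/2)>\delta$.

**Step 2: Construction of many hypotheses.**

Put $\zeta=(1+q)^{1/(m-1)}-1$, so that the last term of (2.1) is $qm\zeta$. Let $q_0$ be a large constant depending on $\kappa$. If $q\le q_0$, then $\zeta\le q/(m-1)$ gives $qm\zeta\le2q_0q$, and Step 1 suffices.

Assume that $q>q_0$. For a small absolute constant $c$, set
$$\Delta=cqm\zeta,\qquad\sigma=50\Delta\sqrt{n/u}.$$
For $q_0$ large, we have $\Delta\ge cq\log(1+q)\ge1$. Since $m^2\le k/q_0$ and $u\le\kappa\sqrt n$, we also have $mu\le\kappa^{5/4}q_0^{-1/2}n^{7/8}\le n$.

Let $P_\theta$ be the following law. Choose a uniformly random set $S$ of $m$ indices. Draw $X_i\sim N(\theta,1)$ for $i\in S$, and $X_i\sim N(\theta,\sigma^2)$ otherwise. Let $P_+$ and $P_-$ be the averages of $P_\theta$ over $\theta$ uniform on $[\Delta,2\Delta]$ and on $[-2\Delta,-\Delta]$. Both are mixtures of laws in $\mathcal G(n,m)$.

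We compare them with $Q=N(0,\sigma^2)^{\otimes n}$. Since $\varphi_\sigma\le\varphi_\sigma(0)$,
$$\frac{dP_\theta}{dQ}\ge B_\theta Y_\theta,\tag{4.13}$$
where
$$B_\theta=\exp\Big(\frac{n\theta\bar X}{\sigma^2}-\frac{n\theta^2}{2\sigma^2}\Big),\qquad Y_\theta=\binom nm^{-1}\sum_{|S|=m}\ \prod_{i\in S}\frac{\varphi(X_i-\theta)}{\varphi_\sigma(0)}.$$
The event $|\bar X|\le2\sigma/\sqrt n$ has $Q$-probability at least $0.95$. On it, for all $|\theta|\le2\Delta$,
$$B_\theta\ge\exp\Big(-\frac{4\sqrt u}{50}-\frac{2u}{2500}\Big)\ge\delta^{1/10}.\tag{4.14}$$

**Step 3: Computation of two moments.**

Let $Y_\pm$ be the averages of $Y_\theta$ over the two ranges of $\theta$. We control them by the second moment method (Ingster and Suslina (2003)). For $|\theta|\le2\Delta$,
$$\mathbb E_QY_\theta=\Big(\frac{\varphi_{\sqrt{\sigma^2+1}}(\theta)}{\varphi_\sigma(0)}\Big)^m\ge\exp\Big(-\frac{m(1+\theta^2)}{2\sigma^2}\Big)\ge\exp\Big(-\frac{mu}{1000\,n}\Big)\ge0.999.$$

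Now expand $\mathbb E_QY_\theta Y_{\theta'}$ as an average over pairs $(S,S')$, and put $t=\theta-\theta'$. An index in exactly one of the two sets contributes a factor at most $1$. An index in both contributes at most
$$\frac1{\varphi_\sigma(0)}\int\varphi(x-\theta)\varphi(x-\theta')\,dx\le\sigma e^{-t^2/4}.$$
For $\xi\ge0$, we have $\xi^{|S\cap S'|}\le\sum_{T\subset S\cap S'}\xi^{|T|}$. A fixed set $T$ lies in $S'$ with probability at most $(m/n)^{|T|}$. So the average of $\xi^{|S\cap S'|}$ is at most $(1+\xi m/n)^m$.

Put $\beta=50c\le1$, and note that $m\sigma/n=\beta\zeta$. By convexity,
$$\mathbb E_QY_\theta Y_{\theta'}\le\big(1+\beta\zeta e^{-t^2/4}\big)^m\le1+e^{-t^2/4}\big((1+\beta\zeta)^m-1\big).$$
The function $\beta\mapsto(1+\beta\zeta)^{m-1}$ is convex, with values $1$ and $1+q$ at $\beta=0$ and $\beta=1$. Therefore
$$(1+\beta\zeta)^m-1\le m\beta\zeta(1+\beta\zeta)^{m-1}\le m\beta\zeta(1+\beta q).$$
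Averaging over $\theta$ and $\theta'$ gives
$$\mathbb E_QY_\pm^2\le1+\frac{2\sqrt\pi\,m\beta\zeta(1+\beta q)}{\Delta}=1+100\sqrt\pi\Big(\frac1q+\beta\Big)\le1.001,$$
once $c$ is small and $q_0$ is large.

**Step 4: Combining the bounds.**

Step 3 gives $\mathbb E_Q(Y_\pm-1)^2\le0.003$. By Markov's inequality, $Q(Y_\pm<3/4)\le0.05$ for each sign. By (4.13) and (4.14), on an event of $Q$-probability at least $0.85$, both $dP_+/dQ$ and $dP_-/dQ$ are at least $\frac34\delta^{1/10}$. Hence (4.12) holds for $P_+$ and $P_-$.

Consider the test that chooses $P_+$ when $\tilde\theta\ge0$. Whenever it errs, $|\tilde\theta-\theta|\ge\Delta$. So this event has probability greater than $\delta$ under one of the two mixtures, and therefore under some law in $\mathcal G(n,m)$. ∎

## 5. Appendix

We recall two standard inequalities of Le Cam; see Tsybakov (2009), Chapter 2.

**Lemma 5.1.** *Let $P$ and $P'$ have densities $f$ and $f'$. For every test $\phi$ with values in $[0,1]$,*
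$$\mathbb E_P\phi+\mathbb E_{P'}(1-\phi)\ge\int\min(f,f')\ge\frac12\Big(\int\sqrt{ff'}\Big)^2.$$

*Proof.* The first inequality follows from $\phi f+(1-\phi)f'\ge\min(f,f')$. For the second, write $ff'=\min(f,f')\max(f,f')$, apply Cauchy–Schwarz, and use $\int\max(f,f')\le2$. ∎
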